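\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amssymb,amsmath,mathtools,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\X}{\mathbb{X}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\QIE}{\operatorname{QIE}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[A short proof of quasi-isometric splitting]{A short proof of quasi-isometric splitting\\ for random subsets in products of trees}
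\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this article, we give a short proof of the theorem of Li, Yu, and Zheng that every quasi-isometric embedding of a Bernoulli subset of a product of two regular trees into that product is close to a product map. The proof uses neither quasiflat theorems nor boundary maps, and its only topological input is Janiszewski's theorem on separation in the plane. It improves the error term from an arbitrarily small linear function to a logarithm. We also recover the two applications of the theorem, to independent samples and to self-embeddings.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Random subsets up to quasi-isometry}
Keep each vertex of a graph independently with a fixed probability, and give the resulting set the metric induced from the graph. Ab\'ert \cite{Ab10} asked whether two independent sets of this kind are quasi-isometric. The answer is positive for $\Z$, by Basu and Sly \cite{BS14}, and for higher-dimensional lattices, by Basu, Sidoravicius, and Sly \cite{BSS18}. Li, Yu, and Zheng \cite{LYZ26} recently showed that it is negative for a product of two regular trees. They deduce this from a splitting theorem for quasi-isometric embeddings, which is their main result and takes up most of their paper. Our purpose is to prove that theorem by a short and self-contained argument.

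\subsection{The splitting theorem}
We fix the setting and then give the statements.

\begin{notation}
Fix an integer $q\ge 2$ and a number $p\in(0,1)$.
\begin{enumerate}[label=\rm(\roman*)]
\item $T_1$ and $T_2$ are two copies of the vertex set of the $(q+1)$-regular tree, and $\X\coloneqq T_1\times T_2$ carries the $\ell^2$-product of the graph metrics. All metrics are written $d$.
\item A \emph{Bernoulli sample} is a random set $D\subseteq\X$ that contains each point independently with probability $p$. It carries the induced metric.
\item For $\kappa>1$ and $C>0$, we write $\QIE_{\kappa,C}(Y,Y')$ for the set of $(\kappa,C)$-quasi-isometric embeddings, that is, maps $\phi\colon Y\to Y'$ with
\[
\kappa^{-1}d(x,y)-C\le d(\phi(x),\phi(y))\le\kappa d(x,y)+C\qquad(x,y\in Y).
\]
\end{enumerate}
\end{notation}

\begin{thmx}\label{tA}
Almost every Bernoulli sample $D$ has the following property. Let $\phi\colon D\to\X$ be any quasi-isometric embedding. After exchanging the factors of the target if necessary, there are quasi-isometric embeddings $\psi_i\colon T_i\to T_i$, $i\in\{1,2\}$, and for each $e\in\X$ a constant $M$, such that
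\begin{equation}\label{eA}
d\bigl(\phi(x),(\psi_1(x_1),\psi_2(x_2))\bigr)\le M\log(2+d(x,e))\qquad\text{for all }x=(x_1,x_2)\in D.
\end{equation}
In particular, for each $\epsilon>0$ the left side is at most $M_\epsilon+\epsilon d(x,e)$ for some constant $M_\epsilon$.
\end{thmx}

The last sentence is the main theorem of \cite{LYZ26}, where $q\ge3$. We obtain Theorem~\ref{tA} from the following version, in which the error does not refer to a base point. Parts (i)--(iii) are also due to \cite{LYZ26}; the doubly exponential bound (iv) comes from our proof.

\begin{thmx}\label{tB}
For all $\kappa>1$ and $C>0$ there is a measurable function $\cR\colon\{0,1\}^{\X}\times\X\to[0,+\infty]$ such that the following hold, where $D$ is a Bernoulli sample and $x\in\X$.
\begin{enumerate}[label=\rm(\roman*)]
\item $\cR(\gamma E,\gamma x)=\cR(E,x)$ for all $E\subseteq\X$ and $\gamma\in\Aut(\X)$.
\item $\cR(E,x)\ge\cR(E',x)$ whenever $E\subseteq E'$, and $\cR(D,x)<+\infty$ almost surely.
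\item Almost surely, every $\phi\in\QIE_{\kappa,C}(D,\X)$ admits, after exchanging the factors of the target if necessary, quasi-isometric embeddings $\psi_i\colon T_i\to T_i$ with
\[
d\bigl(\phi(y),(\psi_1(y_1),\psi_2(y_2))\bigr)\le\cR(D,y)\qquad\text{for all }y\in D.
\]
\item There is a constant $c>0$ with $\P(\cR(D,x)>t)\le c^{-1}\exp(-\exp(ct))$ for all $t\ge0$.
\end{enumerate}
\end{thmx}

\subsection{Consequences for rigidity}
The next two results are the applications given in \cite{LYZ26}. We include their proofs to show that our field $\cR$ serves the same purposes as the original one.

\begin{thmx}\label{tC}
If $D$ and $D'$ are independent Bernoulli samples, then almost surely $D$ does not embed quasi-isometrically in $D'$.
\end{thmx}

\begin{thmx}\label{tD}
For all $\kappa>1$ and $C>0$ there is $\lambda>1$ such that, for almost every Bernoulli sample $D$, all $\phi\in\QIE_{\kappa,C}(D,D)$ and $x\in D$ satisfy $d(\phi(x),x)<\lambda+\cR(D,x)$.
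\end{thmx}

\subsection{Background and earlier work}
The proof in \cite{LYZ26} is modeled on Eskin's work on nonuniform lattices \cite{Es98}. It controls the holes of $D$ inside flats, applies Wortman's theorem on quasiflats with holes \cite{Wo06}, and follows the images of flats, hyperplanes, and chambers. It then builds a boundary map, proves that this map is bi-H\"older, and recovers the factor maps from it.

We need none of these steps. The holes of $D$ disappear under rescaling, so we can use the asymptotic cone method of Kleiner and Leeb \cite{KL97} and of Kapovich, Kleiner, and Leeb \cite{KKL98}. In that method one splits a limit map by topology and then returns to finite scales. Dru\c tu \cite{Dr00} used cones to reprove Eskin's theorem, and Eskin, Masur, and Rafi \cite{EMR18} used them to split embeddings of large balls in products of hyperbolic planes.

The topological statement that we need, Proposition~\ref{p:top}, is of a known type. See \cite{KL97,KKL98} for homeomorphisms, and Bowditch \cite{Bo16,Bo18} for embeddings of products of real trees and of hyperbolic spaces. The idea that branching forces a line into the singular set comes from these works, which rely on homological arguments. We do not use their results. With two factors, the proposition follows from a fact about level sets in a planar rectangle, Lemma~\ref{l:cross}. This lemma is an elementary counterpart of the geodesic extension property of top-dimensional cycles in \cite{KL97,BKS16}.

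From \cite{LYZ26} we take the idea of attaching a radius to each point and reading off the factor maps where this radius is bounded. The counting argument in Section~\ref{s:app} is also theirs.

\subsection{Organization of the article}
Section~\ref{s:pre} lists the standard facts that we use. In Section~\ref{s:top}, we show that continuous injections between products of real trees split. In Section~\ref{s:fib}, we deduce a deterministic estimate for quasi-isometric embeddings of sets with holes. Probability first enters in Section~\ref{s:fac}, where a union bound and the ergodic theorem give Theorems~\ref{tA} and~\ref{tB}. Section~\ref{s:app}, which is not needed for these theorems, proves Theorems~\ref{tC} and~\ref{tD}.

\section{Preliminaries}\label{s:pre}

Balls $B(x,r)$ and neighborhoods $B(A,r)$ are closed. The coordinates of a point $x$ of a product are $x_1,x_2$, and those of a map $f$ into a product are $f_1,f_2$. Counting vertices in the trees gives
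\begin{equation}\label{e:vol}
2^{r}\le\abs{B(x,r)}\le(q+2)^{2r}\qquad(x\in\X,\ r\ge1).
\end{equation}

\subsection{Real trees}
A \emph{real tree} is a metric space in which any two points $x,y$ are joined by a unique arc $[x,y]$, and this arc is a geodesic segment. We use the following elementary properties.
\begin{enumerate}[label=\rm(T\arabic*)]
\item A real tree contains no circle, and its connected subsets are convex. The components of the complement of a point are open.
\item For any points $y_0,\dots,y_n$ we have $[y_0,y_n]\subseteq\bigcup_{s=1}^n[y_{s-1},y_s]$.
\item The nearest-point projection $\pi$ to a compact subtree $H$ satisfies $\pi(x)\in[x,y]$ for all $y\in H$. It is constant on every segment disjoint from $H$.
\end{enumerate}
The \emph{hull} of a nonempty set is the union of the segments with endpoints in that set. It is a subtree, and it is compact if the set is. A \emph{finite tree} is the hull of a finite set; we regard it as a finite graph. A \emph{tripod} centered at $x$ is a union of three nondegenerate segments issuing from $x$, any two of which meet only at $x$.

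We use ultralimits of pointed metric spaces along a fixed nonprincipal ultrafilter; see \cite[Chapters~10 and~11]{DK18}. They commute with finite products. If $n_k\to\infty$, then any ultralimit of $(T_i,d/n_k)$ is a real tree. Each of its points is the center of a tripod, because three rays leave each vertex of $T_i$ along different edges.

\subsection{Separation in the plane}
A compact set $A$ in the plane \emph{separates} two points $u,v\notin A$ if every path from $u$ to $v$ meets $A$.

\begin{theorem}[Janiszewski; see {\cite[Chapter~V]{Ne51}}]\label{t:jan}
Let $A$ and $B$ be compact subsets of the plane whose intersection is connected, and let $u,v\notin A\cup B$. If neither $A$ nor $B$ separates $u$ and $v$, then $A\cup B$ does not separate them.
\end{theorem}

\section{Segments to segments}\label{s:top}

In this section, $Z_1,Z_2,Y_1,Y_2$ are real trees, and every point of $Z_1$ and of $Z_2$ is the center of a tripod. Our goal is the following statement.

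\begin{prop}\label{p:top}
Let $F\colon Z_1\times Z_2\to Y_1\times Y_2$ be continuous and injective. After exchanging $Y_1$ and $Y_2$ if necessary, $F_i(x)$ depends only on $x_i$ for each $i\in\{1,2\}$.
\end{prop}

Fix such a map $F$. It restricts to a homeomorphism on every compact set. In a product of trees, a segment $\{a\}\times I$ is \emph{vertical}, a segment $I\times\{b\}$ is \emph{horizontal}, and both are called \emph{axial}. If $F_1$ or $F_2$ is constant on an arc, then $F$ maps that arc onto an axial segment. A \emph{rectangle} is a product $S\subseteq Z_1\times Z_2$ of two nondegenerate segments. We view it as a subset of the plane, with interior $S^\circ$ and boundary $\partial S$.

\subsection{Images of rectangles}

\begin{lemma}\label{l:cross}
Let $S$ be a rectangle and $x\in S^\circ$. Then $F(x)$ is an interior point of a vertical segment that lies in $F(S)$ and has both endpoints in $F(\partial S)$. The same holds with a horizontal segment.
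\end{lemma}

\begin{proof}
By symmetry we treat vertical segments. Let $S'$ be the set of $x\in S$ such that $F(x)$ lies on a vertical segment in $F(S)$, possibly degenerate, with endpoints in $F(\partial S)$. By compactness, $S'$ is closed. If $x\in S^\circ$, then $F(x)\notin F(\partial S)$, so $F(x)$ cannot be an endpoint. It therefore suffices to show that $S'$ meets every open disc $U\subseteq S^\circ$.

The map $F_1$ is not constant on $U$, since otherwise $F_2$ would embed a circle in $Y_2$. Choose $u,v\in U$ with $F_1(u)\ne F_1(v)$, let $w$ be the midpoint of $[F_1(u),F_1(v)]$, and put $W\coloneqq S\cap F_1^{-1}(w)$. By (T1), $W\cup\partial S$ separates $u$ and $v$. By Zorn's lemma there is a minimal compact set $K\subseteq W$ such that $K\cup\partial S$ separates $u$ and $v$. (A path that misses the intersection of a chain of compact sets misses one of them.) The set $K$ contains a point $x\in U$, and $K\ne\{x\}$ because $S^\circ\smallsetminus\{x\}$ is connected.

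\smallskip
\emph{Claim.} If $K=A\cup B$ for proper compact subsets $A,B$ of $K$, then $A\cap B\ne\emptyset$, and $A\cap(B\cup\partial S)$ is not a single point.
\smallskip

Indeed, by minimality, neither $A\cup\partial S$ nor $B\cup\partial S$ separates $u$ and $v$. If $A\cap B=\emptyset$, these two sets contradict Theorem~\ref{t:jan}. If $A\cap(B\cup\partial S)$ is a point, then $A$ and $B\cup\partial S$ contradict it. This proves the claim.

In particular $K$ is connected, so $F_2$ identifies $K$ with a compact subtree of $Y_2$. Let $H\subseteq K$ be the hull of $K\cap\partial S$ in this tree. If $K\cap\partial S$ is empty, let $H$ instead be a single point of $K\smallsetminus\{x\}$. Suppose that $x\notin H$. Let $z$ be the midpoint of the shortest segment from $x$ to $H$, and let $O$ be the component of $K\smallsetminus\{z\}$ containing $x$. Then $O$ misses $H$, and hence misses $\partial S$. So $A\coloneqq O\cup\{z\}$ and $B\coloneqq K\smallsetminus O$ contradict the claim. Thus $x\in H$, which means that $x$ lies on a segment of $K$ with endpoints in $\partial S$. As $F_1$ is constant on $K$, we get $x\in S'$.
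\end{proof}

\begin{lemma}\label{l:finite}
The image of a rectangle lies in a product of two finite trees.
\end{lemma}

\begin{proof}
Segments in $Z_i$ can be prolonged at both ends, so a given rectangle $S_0$ lies in the interior of a rectangle $S$. Put $c\coloneqq d(F(S_0),F(\partial S))>0$, and let $E$ be a finite $(c/2)$-dense subset of the compact set $F_2(\partial S)$. Let $x\in S_0$. By Lemma~\ref{l:cross}, $F_2(x)\in[y,z]$ for some $y,z\in F_2(\partial S)$ at distance at least $c$ from $F_2(x)$. Choose $y',z'\in E$ within $c/2$ of $y,z$, respectively. Neither $[y,y']$ nor $[z',z]$ contains $F_2(x)$, so $F_2(x)\in[y',z']$ by (T2). Hence $F_2(S_0)$ lies in the hull of $E$. The same argument applies to $F_1$.
\end{proof}

\subsection{Images of axial segments}

\begin{lemma}[Segments to staircases]\label{l:stair}
Every axial segment in $Z_1\times Z_2$ can be cut into finitely many subsegments, on each of which $F_1$ or $F_2$ is constant.
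\end{lemma}

\begin{proof}
Consider a nondegenerate segment $\ell=\{a\}\times I$; the horizontal case is symmetric. Take a tripod centered at $a$. Each pair of its legs forms a segment, whose product with $I$ is a rectangle. This gives three rectangles with $S_1\cap S_2\cap S_3=\ell$. By Lemma~\ref{l:finite}, their images lie in one product $\Gamma_1\times\Gamma_2$ of finite trees.

Let $x$ be an interior point of $\ell$ such that $F_2(x)$ is not a vertex of $\Gamma_2$. By Lemma~\ref{l:cross}, each $F(S_j)$ contains a vertical segment with $F(x)$ in its interior. Since $\Gamma_2$ is an interval near $F_2(x)$, these three segments share a subsegment $\sigma$ with $F(x)$ in its interior. By injectivity, $F^{-1}(\sigma)\subseteq S_1\cap S_2\cap S_3=\ell$. So $F^{-1}(\sigma)$ is a subarc of $\ell$ with $x$ in its interior, and $F_1$ is constant on it. Likewise, if $F_1(x)$ is not a vertex of $\Gamma_1$, then $F_2|_\ell$ is constant near $x$.

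Thus, outside a finite subset of $\ell$, one of $F_1|_\ell$ and $F_2|_\ell$ is constant near each point. By injectivity they are never both constant near a point. Hence one of them is constant on each of the finitely many complementary intervals, and on its closure.
\end{proof}

We call an interior point of an axial segment a \emph{corner} if $F_1$ is constant just to one side of it and $F_2$ is constant just to the other side.

\begin{lemma}[Segments to segments]\label{l:seg}
On every axial segment in $Z_1\times Z_2$, either $F_1$ or $F_2$ is constant.
\end{lemma}

\begin{proof}
By symmetry, it suffices to fix a rectangle $S=I_1\times I_2$ and treat the segments $\ell_a\coloneqq\{a\}\times I_2$ for $a\in I_1$. By Lemma~\ref{l:finite}, $F(S)$ lies in a product of two finite trees. This product is a finite complex of Euclidean rectangles. Let $\Sigma$ be its $1$-skeleton.

Suppose that $x\in S^\circ$ is a corner of $\ell_a$. We show that $F(x)\in\Sigma$. If not, a small disc about $x$ is mapped into one open $2$-cell. By Lemma~\ref{l:stair}, we may assume that the four axial radii of this disc are mapped onto axial segments. These segments meet only at $F(x)$, so they are the four arms of a cross. As $x$ is a corner, the two vertical radii go to perpendicular arms. Hence some vertical radius and some horizontal radius go to opposite arms. Join these two radii by a quarter circle centered at $x$. If it is small enough, its image meets one of the other two arms, by the intermediate value theorem. This contradicts injectivity.

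Now $F(\ell_a)$ contains a horizontal and a vertical segment issuing from the point $F(x)\in\Sigma$, and one of the two lies in $\Sigma$. The sets $F(\ell_a)$ are pairwise disjoint, and a finite graph does not contain uncountably many disjoint nondegenerate segments. So only countably many $\ell_a$ have a corner. On each of the others, $F_1$ or $F_2$ is constant by Lemma~\ref{l:stair}. This is a closed condition on $a$, so it holds for all $a\in I_1$.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{p:top}]
Let $a\in Z_1$. By Lemma~\ref{l:seg}, any two points of $F(\{a\}\times Z_2)$ agree in some coordinate. If two distinct points agree in the $i$th coordinate, then so does every point that shares a coordinate with each of them. Hence $F_i$ is constant on $\{a\}\times Z_2$ for some $i$, and this $i$ is unique by injectivity. The set of $a$ with a given $i$ is closed and $Z_1$ is connected, so $i$ does not depend on $a$. Thus some $F_i(x)$ depends only on $x_1$. Similarly, some $F_j(x)$ depends only on $x_2$. If $i=j$, then $F_i$ is constant and the other coordinate embeds a circle in a tree. Therefore $i\ne j$.
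\end{proof}

\section{Fibers to fibers}\label{s:fib}

In this section, we transfer Proposition~\ref{p:top} to subsets of $\X$ with holes. Nothing here is random. Fix $\kappa>1$ and $C>0$.

\begin{definition}\label{d:rho}
For $\delta\in(0,1)$, $D\subseteq\X$, and $x\in\X$, let $\rho(D,x)$ be the least integer $r\ge(C+1)/\delta$ such that
\[
d(y,D)\le\delta n\qquad\text{for all integers }n\ge r\text{ and all }y\in B(x,n),
\]
and $+\infty$ if there is none. We write $\rho(x)$ when $D$ is understood. A ball $B(x,n)$ is \emph{admissible} if $n$ is an integer and $n\ge\rho(x)$.
\end{definition}

Given $\phi\in\QIE_{\kappa,C}(D,\X)$ with $D\neq\emptyset$, extend it to $f\colon\X\to\X$ by letting $f(y)$ be the value of $\phi$ at a point of $D$ nearest to $y$. If $y,z$ lie in an admissible ball of radius $n$, then both are within $\delta n$ of $D$, and $C\le\delta n$. Hence
\begin{equation}\label{e:qi}
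\kappa^{-1}d(y,z)-3\kappa\delta n\le d(f(y),f(z))\le\kappa d(y,z)+3\kappa\delta n.
\end{equation}

\begin{prop}\label{p:fib}
There is $\delta\in(0,1/(20\kappa^2)]$ with the following property. Suppose that $\rho(D,\cdot)$ is finite everywhere, and let $f$ extend $\phi\in\QIE_{\kappa,C}(D,\X)$ as above. After exchanging the factors of the target if necessary, for each $i\in\{1,2\}$ we have
\[
d(f_i(x),f_i(y))\le2\kappa(\rho(x)+\rho(y))\qquad\text{for all }x,y\in\X\text{ with }x_i=y_i.
\]
\end{prop}

\subsection{Splitting on large balls}
Call an admissible ball $B(x,n)$ \emph{straight} if, for each $i\in\{1,2\}$,
\[
d(f_i(y),f_i(z))\le n/(4\kappa)\qquad\text{for all }y,z\in B(x,n)\text{ with }y_i=z_i.
\]
Call it \emph{flipped} if this holds after exchanging $f_1$ and $f_2$.

\begin{lemma}\label{l:straight}
There is $\delta\in(0,1/(20\kappa^2)]$ such that, for all $D$ and $f$ as in Proposition~\ref{p:fib}, either all admissible balls are straight or all are flipped.
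\end{lemma}

\begin{proof}
We first find $\delta$ such that each admissible ball is straight or flipped. If there is none, then for each large $k$ the choice $\delta=1/k$ gives a map $f^k$ and an admissible ball $B(x^k,n_k)$ that is neither. Note that $n_k\ge k$. Divide the metrics of the source and the target by $n_k$, and take ultralimits with base points $x^k$ and $f^k(x^k)$. For each integer $t\ge1$, the ball $B(x^k,tn_k)$ is admissible, and the rescaled additive error in \eqref{e:qi} on it is $3\kappa t/k\to0$. So the maps $f^k$ induce a $\kappa$-bi-Lipschitz embedding $F\colon Z_1\times Z_2\to Y_1\times Y_2$, with trees as in Section~\ref{s:top}. The pairs of points that violate straightness give in the limit an index $i$ and points $y,z$ with $y_i=z_i$ and $d(F_i(y),F_i(z))\ge1/(4\kappa)$. Since the balls are not flipped either, such points also exist after exchanging $F_1$ and $F_2$. This contradicts Proposition~\ref{p:top}.

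Fix such a $\delta$. Let $B(x,n)\subseteq B(x',n')$ be admissible balls with $n'\le2n$, and suppose that one is straight and the other is flipped. Choose $y$ with $y_1=x_1$ and $d(x,y)=n$. One ball bounds $d(f_1(x),f_1(y))$ and the other bounds $d(f_2(x),f_2(y))$, so $d(f(x),f(y))\le3n/(4\kappa)$. But \eqref{e:qi} gives $d(f(x),f(y))\ge17n/(20\kappa)$, a contradiction. Hence each admissible ball has exactly one type, and two balls nested as above have the same type. Comparing $B(x,n)$ with $B(x,n+1)$ shows that the type does not depend on the radius. Comparing $B(x,n)$ with $B(x',2n)$ for large $n$ shows that it does not depend on the center.
\end{proof}

We keep this $\delta$ for the rest of the article. To prove Proposition~\ref{p:fib}, we may assume that all admissible balls are straight, and by symmetry we treat $i=1$. If $y,z$ lie in an admissible ball of radius $n$ and $y_2=z_2$, then \eqref{e:qi} and straightness give
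\begin{equation}\label{e:low}
d(f_1(y),f_1(z))\ge\frac{d(y,z)}{\kappa}-\frac{3n}{20\kappa}-\frac{n}{4\kappa}\ge\frac{d(y,z)-n/2}{\kappa}.
\end{equation}

\subsection{Tripods to tripods}
The next lemma locates $f_1(x)$ from the images of three distant points.

\begin{lemma}\label{l:tripod}
Let $x\in\X$, and let $\xi_1,\xi_2,\xi_3$ be geodesic rays in $T_1$ that leave $x_1$ along different edges. Put $o\coloneqq f_1(x)$ and $u_j(t)\coloneqq f_1(\xi_j(t),x_2)$. Then for $j\ne k$ and every integer $t\ge1$,
\[
[o,u_j(t)]\cap[o,u_k(t)]\subseteq B(o,2\kappa\rho(x)).
\]
\end{lemma}

\begin{proof}
Let $w$ lie in the intersection. By (T2), there are integers $s,s'\ge1$ with $w\in[u_j(s-1),u_j(s)]$ and $w\in[u_k(s'-1),u_k(s')]$. Put $n\coloneqq\max\{s,s',\rho(x)\}$, so that $B(x,n)$ is admissible. By \eqref{e:qi}, both segments have length at most $\kappa+3\kappa\delta n\le4\kappa\delta n\le n/(5\kappa)$. Together with \eqref{e:low}, this gives
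\[
\frac{s+s'-n/2}{\kappa}\le d(u_j(s),u_k(s'))\le\frac{2n}{5\kappa}.
\]
So $s+s'<n$, which forces $n=\rho(x)$. By \eqref{e:qi}, both $u_j(s-1)$ and $u_j(s)$ are within $2\kappa n$ of $o$. Hence so is $w$.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{p:fib}]
Let $x_1=y_1$. Keep the notation of Lemma~\ref{l:tripod}, and put $o'\coloneqq f_1(y)$ and $v_j(t)\coloneqq f_1(\xi_j(t),y_2)$. For $t\ge\rho(x)$, apply \eqref{e:low} in $B(x,t)$ and straightness in $B(x,t+d(x,y))$ to get
\[
d(o,u_j(t))\ge\frac{t}{2\kappa}\qquad\text{and}\qquad d(u_j(t),v_j(t))\le\frac{t+d(x,y)}{4\kappa}.
\]
We can therefore fix $t$ so large that all three segments $[u_j(t),v_j(t)]$ miss $[o,o']$. By (T3), $u_j(t)$ and $v_j(t)$ have the same projection $w_j$ to $[o,o']$, and
\[
[o,w_j]\subseteq[o,u_j(t)],\qquad[o',w_j]\subseteq[o',v_j(t)].
\]
By Lemma~\ref{l:tripod}, at most one index $j$ has $d(o,w_j)>2\kappa\rho(x)$. By the same lemma at $y$, at most one has $d(o',w_j)>2\kappa\rho(y)$. A remaining index gives $d(o,o')\le2\kappa(\rho(x)+\rho(y))$.
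\end{proof}

\section{The factor maps}\label{s:fac}

We now prove Theorems~\ref{tA} and~\ref{tB}. From here on $D$ is a Bernoulli sample. By \eqref{e:vol} and a union bound, for every integer $r\ge(C+1)/\delta$,
\begin{equation}\label{e:tail}
\P(\rho(D,x)>r)\le\sum_{n\ge r}(q+2)^{2n}(1-p)^{2^{\delta n}}.
\end{equation}
For large $r$, the right side is at most $\exp(-2^{\delta r/2})$.

A \emph{strip} is a product $A\subseteq\X$ of a nonempty finite subset of one tree with a geodesic ray in the other. We write $A^k$ for the part of $A$ that lies over the first $k$ vertices of the ray.

\begin{lemma}\label{l:erg}
Let $G\subseteq\X$ depend measurably and $\Aut(\X)$-equivariantly on $D$, with $\P(x\in G)>1/2$. For each strip $A$, almost surely $\abs{G\cap A^k}>\abs{A^k}/2$ for all large $k$.
\end{lemma}

\begin{proof}
Some automorphism of the tree translates a line containing the ray by one step. The induced automorphism of $\X$ has only infinite orbits, so it acts ergodically on the product measure. Apply Birkhoff's ergodic theorem to $\abs{G\cap A^1}$.
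\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{tB}]
By \eqref{e:tail}, we can fix an integer $r_0$ with $\P(\rho(D,x)\le r_0)>1/2$. For $E\subseteq\X$, define
\[
\cR(E,x)\coloneqq4\kappa(\rho(E,x)+r_0).
\]
Measurability, invariance, and monotonicity are immediate from Definition~\ref{d:rho}. Finiteness and (iv) follow from \eqref{e:tail}.

For (iii), put $G\coloneqq\{x\in\X:\rho(D,x)\le r_0\}$, and apply Lemma~\ref{l:erg} to one strip over each pair of vertices. It shows that almost surely, for all $a,a'\in T_1$, there is $b\in T_2$ with $(a,b),(a',b)\in G$, and that the same holds with the trees exchanged. Fix a sample with these properties for which $\rho$ is finite everywhere.

Let $\phi\in\QIE_{\kappa,C}(D,\X)$, and let $f$ be its extension, with the factors ordered as in Proposition~\ref{p:fib}. For $a\in T_i$, choose $y\in G$ with $y_i=a$, and set $\psi_i(a)\coloneqq f_i(y)$. Proposition~\ref{p:fib} gives $d(f_i(x),\psi_i(x_i))\le2\kappa(\rho(x)+r_0)$ for every $x$. So $\psi\coloneqq\psi_1\times\psi_2$ satisfies
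\begin{equation}\label{e:close}
d(f(x),\psi(x))\le\cR(D,x)\qquad\text{for all }x\in\X.
\end{equation}
Since $f=\phi$ on $D$, it only remains to check that each $\psi_i$ is a quasi-isometric embedding. Given $a,a'\in T_1$, choose $x=(a,b)$ and $x'=(a',b)$ in $G$. By \eqref{e:close}, the distance $d(\psi_1(a),\psi_1(a'))=d(\psi(x),\psi(x'))$ differs from $d(f(x),f(x'))$ by at most $16\kappa r_0$. Moreover $d(x,x')=d(a,a')$, and both $x$ and $x'$ are within $r_0$ of $D$. Hence $\psi_1\in\QIE_{\kappa,C'}(T_1,T_1)$ with $C'\coloneqq C+18\kappa r_0$. The same holds for $\psi_2$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{tA}]
It suffices to consider integers $\kappa$ and $C$. As there are countably many of these, we may fix them. For each $e\in\X$, Theorem~\ref{tB}~(iv) and \eqref{e:vol} give
\[
\sum_{x\in\X}\P\bigl(\cR(D,x)>2c^{-1}\log(2+d(x,e))\bigr)\le c^{-1}\sum_{x\in\X}\exp\bigl(-(2+d(x,e))^2\bigr)<+\infty.
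\]
By the Borel--Cantelli lemma and the finiteness of $\cR$, almost surely each $e\in\X$ admits a constant $M$ with $\cR(D,x)\le M\log(2+d(x,e))$ for all $x$. Now \eqref{eA} follows from Theorem~\ref{tB}~(iii).
\end{proof}

\section{Embeddings between samples}\label{s:app}

We derive Theorems~\ref{tC} and~\ref{tD} from a single lemma. As in \cite{LYZ26}, the point is that a product map on an $m\times k$ block is determined by about $m+k$ choices, but has to avoid holes at about $mk$ places.

Keep the constants of Section~\ref{s:fac}. A \emph{split map} is a map $\X\to\X$ of the form $\psi_1\times\psi_2$ with $\psi_i\in\QIE_{\kappa,C'}(T_i,T_i)$, possibly followed by the exchange of the factors. Given an integer $r_1\ge(C+1)/\delta$, call $x\in\X$ \emph{rich} if
\[
\abs{D\cap B(y,\delta n)}\ge n^2\qquad\text{for all integers }n\ge r_1\text{ and all }y\in B(x,n).
\]
Dividing each ball $B(y,\delta n)$ into $n^2$ nearly equal parts, we see that $x$ fails to be rich with probability at most $\sum_{n\ge r_1}(q+2)^{2n}n^2(1-p)^{\lfloor2^{\delta n}/n^2\rfloor}$. Fix $r_1$ so that this is less than $1/2$, and put $L\coloneqq4\kappa(r_1+r_0)$.

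Let $D'$ be either $D$ or an independent sample. By \eqref{e:close}, almost surely the split map $\psi$ associated with any $\phi\in\QIE_{\kappa,C}(D,D')$ satisfies
\begin{equation}\label{e:hit}
B(\psi(x),L)\cap D'\ne\emptyset\qquad\text{for all }x\in\X\text{ with }\rho(D,x)\le r_1.
\end{equation}

\begin{lemma}\label{l:count}
There are constants $m$ and $\lambda_0$ with the following property. Let $A$ be a strip whose finite factor is a segment with $m$ vertices. If $D'$ is independent of $D$, then almost surely no split map satisfies \eqref{e:hit}. If $D'=D$, then almost surely every split map $\psi$ that satisfies \eqref{e:hit} has $d(A,\psi(A))<\lambda_0$.
\end{lemma}

\begin{proof}
The positive constants $c_1,\dots,c_4$ below depend only on $p,q,\kappa,C$. Fix a split map $\psi$ and an integer $k\ge1$, and put $U\coloneqq B(\psi(A^k),L)$. Let $D^*\coloneqq D\smallsetminus U$ if $D'=D$, and $D^*\coloneqq D$ otherwise. In both cases $D^*$ is independent of $D'\cap U$. Put
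\[
I\coloneqq\{x\in A^k:\rho(D^*,x)\le r_1\}.
\]
Let $\cE(\psi,k)$ be the event that $\abs{I}\ge mk/2$ and that $B(\psi(x),L)$ meets $D'$ for all $x\in I$. It depends on $\psi$ only through $\psi|_{A^k}$.

Each ball $B(\psi(x),L)$ meets $B(\psi(x'),L)$ for a bounded number of points $x'$. So, given $D^*$ with $\abs{I}\ge mk/2$, we can select at least $c_1mk$ disjoint balls of this form with $x\in I$. They miss $D'$ independently, each with the same positive probability. Hence $\P(\cE(\psi,k))\le\exp(-c_2mk)$.

The maps $\psi_i$ send adjacent vertices to vertices at distance at most $\kappa+C'$. So there are at most $\exp(c_3(m+k))$ restrictions $\psi|_{A^k}$ with a prescribed value at a fixed point of $A^1$. Fix $m>c_3/c_2$, and apply a union bound and the Borel--Cantelli lemma for each of the countably many prescribed values. We find that almost surely, for every split map $\psi$, the event $\cE(\psi,k)$ fails for all large $k$.

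Now suppose that $\psi$ satisfies \eqref{e:hit}, and, if $D'=D$, that $d(A,\psi(A))\ge\lambda_0$. We check that for a suitable $\lambda_0$, every rich point $x\in A^k$ lies in $I$. This is clear if $D^*=D$. Otherwise, let $n\ge r_1$. The points of $A$ that $\psi$ maps into $B(x,2n+L)$ form a set of diameter $O(n)$, so $\abs{U\cap B(x,2n)}\le c_4mn$. This intersection is empty if $2n<\lambda_0-L$. With $\lambda_0\coloneqq L+2c_4m+2$, it therefore always has fewer than $n^2$ points. For $y\in B(x,n)$, the ball $B(y,\delta n)\subseteq B(x,2n)$ contains at least $n^2$ points of $D$, and so it meets $D^*$. Thus $x\in I$.

By Lemma~\ref{l:erg}, almost surely more than half of the points of $A^k$ are rich for all large $k$. Since $\rho(D,\cdot)\le\rho(D^*,\cdot)$, it follows from \eqref{e:hit} that $\cE(\psi,k)$ holds for all large $k$. This is a contradiction.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{tC}]
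Apply \eqref{e:hit} and Lemma~\ref{l:count} for all integers $\kappa\ge2$ and $C\ge1$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{tD}]
Fix a ray in each tree. Apply Lemma~\ref{l:count} to the countably many strips formed by a segment with $m$ vertices in one tree and a subray of the fixed ray in the other. Almost surely, the split map $\psi$ associated with any $\phi\in\QIE_{\kappa,C}(D,D)$ has $d(A,\psi(A))<\lambda_0$ for all these strips.

Consider such a strip $A=A_1\times A_2$ with $A_1$ finite. If $\psi$ exchanged the factors, then the second coordinates of the points of $\psi(A)$ would lie in a finite set independent of $A_2$. A distant subray $A_2$ would then give a contradiction. So $\psi=\psi_1\times\psi_2$, and $d(A_i,\psi_i(A_i))<\lambda_0$ for every segment $A_i\subseteq T_i$ with $m$ vertices. It follows that $d(a,\psi_i(a))<\lambda_1\coloneqq\lambda_0+(\kappa+1)m+C'$ for all $a\in T_i$. By \eqref{e:close}, the theorem holds with $\lambda\coloneqq2\lambda_1$.
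\end{proof}

\begin{thebibliography}{EMR18}

\bibitem[Ab10]{Ab10} M.~Ab\'ert, \emph{Some questions}, 2010, \url{https://users.renyi.hu/~abert/questions.pdf}.

\bibitem[BKS16]{BKS16} M.~Bestvina, B.~Kleiner, and M.~Sageev, \emph{Quasiflats in CAT(0) 2-complexes}, Algebr. Geom. Topol. \textbf{16} (2016), 2663--2676.

\bibitem[Bo16]{Bo16} B.~H. Bowditch, \emph{Quasi-isometric maps between direct products of hyperbolic spaces}, Internat. J. Algebra Comput. \textbf{26} (2016), 619--633.

\bibitem[Bo18]{Bo18} B.~H. Bowditch, \emph{Large-scale rigidity properties of the mapping class groups}, Pacific J. Math. \textbf{293} (2018), 1--73.

\bibitem[BS14]{BS14} R.~Basu and A.~Sly, \emph{Lipschitz embeddings of random sequences}, Probab. Theory Related Fields \textbf{159} (2014), 721--775.

\bibitem[BSS18]{BSS18} R.~Basu, V.~Sidoravicius, and A.~Sly, \emph{Lipschitz embeddings of random fields}, Probab. Theory Related Fields \textbf{172} (2018), 1121--1179.

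\bibitem[DK18]{DK18} C.~Dru\c tu and M.~Kapovich, \emph{Geometric group theory}, Amer. Math. Soc. Colloq. Publ., vol.~63, Amer. Math. Soc., 2018.

\bibitem[Dr00]{Dr00} C.~Dru\c tu, \emph{Quasi-isometric classification of non-uniform lattices in semisimple groups of higher rank}, Geom. Funct. Anal. \textbf{10} (2000), 327--388.

\bibitem[EMR18]{EMR18} A.~Eskin, H.~Masur, and K.~Rafi, \emph{Rigidity of Teichm\"uller space}, Geom. Topol. \textbf{22} (2018), 4259--4306.

\bibitem[Es98]{Es98} A.~Eskin, \emph{Quasi-isometric rigidity of nonuniform lattices in higher rank symmetric spaces}, J. Amer. Math. Soc. \textbf{11} (1998), 321--361.

\bibitem[KKL98]{KKL98} M.~Kapovich, B.~Kleiner, and B.~Leeb, \emph{Quasi-isometries and the de Rham decomposition}, Topology \textbf{37} (1998), 1193--1211.

\bibitem[KL97]{KL97} B.~Kleiner and B.~Leeb, \emph{Rigidity of quasi-isometries for symmetric spaces and Euclidean buildings}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{86} (1997), 115--197.

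\bibitem[LYZ26]{LYZ26} Z.~Li, R.~Yu, and T.~Zheng, \emph{Quasi-isometric rigidity for random subsets in products of trees}, preprint, 2026, arXiv:2606.05089.

\bibitem[Ne51]{Ne51} M.~H.~A. Newman, \emph{Elements of the topology of plane sets of points}, 2nd ed., Cambridge Univ. Press, 1951.

\bibitem[Wo06]{Wo06} K.~Wortman, \emph{Quasiflats with holes in reductive groups}, Algebr. Geom. Topol. \textbf{6} (2006), 91--117.

\end{thebibliography}

\end{document}
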